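\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}

\title{On Picard bundles and spaces of extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cm_\xi$ be the moduli space of stable bundles of rank $n$ and
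determinant $\xi$ on a curve of genus $g\geq 2$, with $d=\deg\xi$ prime to
$n$. We give a short proof of the theorem of Brambila-Paz,
G\'omez-Gonz\'alez and Pioli that the Picard bundle on $\cm_\xi$ is simple,
and is stable when $g=n=2$. The proof works for all $d>n(2g-1)$, a range
containing theirs. It uses neither spectral curves nor Hecke
transformations: simplicity is reduced to the fact that $\co(-1)$ has no
sections on a projective space.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a smooth connected complex projective curve $X$ of genus $g\geq 2$, an
integer $n\geq 2$ and a line bundle $\xi$ on $X$ whose degree $d$ is prime to
$n$. The stable bundles of rank $n$ and determinant $\xi$ have a moduli space
$\cm_\xi$, and $X\times\cm_\xi$ carries a Poincar\'e bundle $\cu_\xi$. For
$d>2n(g-1)$ the spaces $H^0(E)$, $E\in\cm_\xi$, are the fibres of the Picard
bundle $\cw_\xi=p_{2*}\cu_\xi$.

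The corresponding bundles on the Jacobian are stable by work of Kempf
\cite{Ke} and of Ein and Lazarsfeld \cite{EL}, and Li \cite{Li} treated
higher rank with varying determinant. For fixed determinant and $n=2$,
simplicity is due to Balaji and Vishwanath \cite{BV}, who used the moduli of
pairs of Thaddeus \cite{Th}. Brambila-Paz, G\'omez-Gonz\'alez and Pioli
\cite[Theorems 3.1 and 3.3]{BGP} showed that $\cw_\xi$ is simple in every
rank if $d>n(n+1)(g-1)+6$, and stable if $g=n=2$ and $d>10$. Their proof goes
through spectral curves, Prym--Tyurin varieties and the Fourier--Mukai
transform.

Later proofs use Hecke transformations. Biswas, Brambila-Paz and Newstead
\cite{BBN1} obtained simplicity, outside some cases of low genus, from a
computation of cohomology. The simplest earlier proof known to us is that of
Biswas, Brambila-Paz, G\'omez and Newstead \cite{BBGN}, which gives the
stronger conclusion that $\cw_\xi$ is stable for $d>2n(g-1)$ (see also
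\cite{BBN2}, \cite{BBN3}). It needs the existence of $(0,1)$-stable bundles,
proved by counting parameters of bundles with large subbundles, a general
position lemma for the Hecke correspondence, the stability of
$\Omega^1_{\PP^{n-1}}$, and the Picard group of $\cm_\xi$.

Here we show that for $d>n(2g-1)$ the bundle $\cw_\xi$ is simple (see Theorem
\ref{th:simple}), and that it is stable if moreover $g=n=2$ (see Theorem
\ref{th:stable}). Since $n(n+1)(g-1)\geq 3n(g-1)\geq n(2g-1)$, and
$n(2g-1)=6$ when $g=n=2$, this contains both statements of \cite{BGP}.

The idea is to pull $\cw_\xi$ back to a single projective space, that of the
extensions of $\xi$ by $\co_X^{n-1}$. There the $n-1$ given sections span a
subbundle $\co(1)^{n-1}$ whose quotient lies in a trivial bundle, so every
endomorphism preserves this subbundle. But any $n-1$ general sections of any
$E\in\cm_\xi$ arise in this way, and so the endomorphism is a scalar. One has
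only to check that the unstable extensions contain no hypersurface. This
follows from the projectivity of $\cm_\xi$, without examining any
destabilizing subbundle (Proposition \ref{prop:ext}).

Writing a bundle as such an extension goes back to Serre and Atiyah
\cite{At}. The comparison of divisor classes in \S\ref{sec:ext} is the
classical method of computing $\Pic(\cm_\xi)$ (see Ramanan \cite{Ra}, and
Dr\'ezet and Narasimhan \cite{DN}). We give it in full but claim no novelty
for it; our contribution is its application to $\cw_\xi$ in
\S\ref{sec:mod}. Looking for a distinguished subbundle of $\cw_\xi$ over a
projective space is also the strategy of \cite{BBGN}, where both the space
and the subbundle are different. The supplementary \S\ref{sec:prym}, on which
nothing else depends, returns to the results on Prym varieties that served as
intermediate steps in \cite{BGP}.

\section{Spaces of extensions}\label{sec:ext}

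Projective spaces and projective bundles parametrize lines, and $p_1,p_2$
are the projections of a product. We use only the following basic facts about
moduli (see \cite{Ne}, \cite{Se}).
\begin{enumerate}
\item[(a)] $\cm_\xi$ is a smooth irreducible projective variety of dimension
$(n^2-1)(g-1)>0$.
\item[(b)] A family of stable bundles of rank $n$ and determinant $\xi$
parametrized by a variety $T$ is isomorphic to
$(\id\times q)^*\cu_\xi\otimes p_2^*L$ for a morphism $q\colon T\to\cm_\xi$
and a line bundle $L$ on $T$.
\item[(c)] Stability is an open condition in families.
\end{enumerate}

Assume from now on that $d>n(2g-1)$. For $E\in\cm_\xi$ and $x\in X$,
stability gives $H^1(E(-x))\cong\Hom(E,K_X(x))^*=0$. Hence $E$ is globally
generated, $H^1(E)=0$, and $\cw_\xi$ is a vector bundle of rank
$N=d-n(g-1)>n$ whose formation commutes with base change.

Put $V=\Ext^1(\xi,\co_X^{n-1})$. On $X\times\PP(V)$ there is the universal
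extension
\begin{equation}\label{eq:univ}
0\to p_2^*\co(1)^{n-1}\to\ce\to p_1^*\xi\to 0 ,
\end{equation}
whose restriction to $X\times\{[v]\}$ has class $v$ up to a scalar. Let
$S\subset\PP(V)$ be the open set over which $\ce$ is stable, and let
$q\colon S\to\cm_\xi$ and $L\in\Pic(S)$ be given by (b).

\begin{propn}\label{prop:ext}
The morphism $q$ is surjective, the map $q^*\colon\Pic(\cm_\xi)\to\Pic(S)$ is
injective, and $\PP(V)\setminus S$ has codimension at least $2$.
\end{propn}

For the proof we consider the projective bundle
$$p\colon B=\PP\bigl(\cw_\xi^{\oplus(n-1)}\bigr)\to\cm_\xi .$$
A point $(E,s)$ of the fibre $B_E$ is a non-zero tuple
$s=(s_1,\dots,s_{n-1})$ of sections of $E$, up to a common scalar. Let
$D\subset B$ be the set where $s_1(x),\dots,s_{n-1}(x)$ are linearly
dependent for some $x\in X$.

\begin{lemma}\label{lem:D}
The set $D$ is closed and irreducible, and
$\emptyset\neq D\cap B_E\neq B_E$ for every $E\in\cm_\xi$.
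\end{lemma}

\begin{proof}
The set $D$ is the image in $B$ of
$$I=\Bigl\{\bigl(x,[c],(E,s)\bigr)\in X\times\PP^{n-2}\times B\ :\
\textstyle\sum_i c_is_i(x)=0\Bigr\}.$$
For fixed $(x,[c],E)$ the equation imposes $n$ independent linear conditions
on $s$, because $E$ is globally generated. As $(n-1)N>n$, it follows that $I$
is a projective bundle over $X\times\PP^{n-2}\times\cm_\xi$ with non-empty
fibres. So $I$ is irreducible and projective, and its part over $E$ is
non-empty of dimension $1+(n-2)+(\dim B_E-n)=\dim B_E-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
A point $(E,s)\in B\setminus D$ gives an exact sequence
\begin{equation}\label{eq:ext}
0\to\co_X^{n-1}\xrightarrow{\ s\ }E\to\xi\to 0 ,
\end{equation}
which does not split since $E$ is stable. Its class is defined up to a
scalar. Locally on $B\setminus D$, the tuple $s$ and the identification of
its cokernel with $\xi$ can be chosen algebraically. We thus obtain a
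morphism $e\colon B\setminus D\to S$ with $q\circ e=p$. By Lemma \ref{lem:D},
$q$ is surjective.

Let $A$ be a line bundle on $\cm_\xi$ with $q^*A$ trivial. Then $p^*A$ is
trivial on $B\setminus D$. Since $B$ is smooth and $D$ is irreducible,
$p^*A\cong\co_B(aD)$ for an integer $a$ (with $a=0$ if $D$ is not a divisor).
On the projective space $B_E$ the bundle $p^*A$ is trivial, while $D$ meets
$B_E$ without containing it. Hence $a=0$, and $A\cong p_*p^*A$ is trivial. So
$q^*$ is injective.

By (a), an ample line bundle has infinite order in $\Pic(\cm_\xi)$. Therefore
$\Pic(S)$, which is generated by $\co_S(1)$, is infinite. A hypersurface of
degree $k$ contained in $\PP(V)\setminus S$ would make $\co_S(k)$ trivial, so
there is no such hypersurface.
\end{proof}

Sections of $\co_S(k)$ therefore extend to $\PP(V)$. In particular,
\begin{equation}\label{eq:van}
H^0(S,\co_S)=\CC\qquad\text{and}\qquad H^0(S,\co_S(k))=0\quad\text{for }k<0 .
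\end{equation}

\section{Picard bundles over moduli spaces}\label{sec:mod}

Write $\cw_S=q^*\cw_\xi\otimes L$. By base change this is the direct image of
$\ce$ on $S$, so \eqref{eq:univ} gives an exact sequence of vector bundles
\begin{equation}\label{eq:main}
0\to\co_S(1)^{n-1}\xrightarrow{\ \alpha\ }\cw_S\xrightarrow{\ \beta\ }
H^0(\xi)\otimes\co_S\to H^1(\co_X)\otimes\co_S(1)^{n-1}\to 0 .
\end{equation}
Its fibre at $e(E,s)$ is the cohomology sequence of \eqref{eq:ext}.

\begin{thm}\label{th:simple}
If $g\geq 2$ and $d>n(2g-1)$, then $\cw_\xi$ is simple.
\end{thm}

\begin{proof}
Let $\varphi$ be an endomorphism of $\cw_\xi$, and $\varphi_S$ the induced
endomorphism of $\cw_S$. The map $\beta\circ\varphi_S\circ\alpha$ is a matrix
of sections of $\co_S(-1)$, so it is zero by \eqref{eq:van}. At the point
$e(E,s)$ this says that $\varphi_E$ preserves the subspace
$\langle s_1,\dots,s_{n-1}\rangle$ of $H^0(E)$.

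Fix $E$. By Lemma \ref{lem:D} these subspaces are dense in the Grassmannian,
so $\varphi_E$ preserves every subspace of dimension $n-1$. Since
$1\leq n-1<N$, each line in $H^0(E)$ is an intersection of such subspaces.
Thus $\varphi_E$ preserves every line, and is a scalar. This scalar is
$\operatorname{tr}(\varphi_E)/N$, a regular function on the projective
variety $\cm_\xi$, and hence it is independent of $E$.
\end{proof}

The same sequence settles the case of genus $2$ and rank $2$.

\begin{thm}\label{th:stable}
If $g=n=2$ and $d>6$ is odd, then $\cw_\xi$ is slope stable with respect to
every ample divisor, and in particular the theta divisor.
\end{thm}

\begin{proof}
By Proposition \ref{prop:ext}, the rule $q^*A\cong\co_S(\deg A)$ defines an
injection $\deg\colon\Pic(\cm_\xi)\to{\mathbb Z}$. It is positive on ample
bundles, by \eqref{eq:van} and the surjectivity of $q$. So it is a positive
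multiple of the degree defined by any ample divisor, and we may compare
slopes after applying $q^*$ and twisting by $L$. By \eqref{eq:main}, the
bundle $\cw_S$ has degree $1-g=-1$.

Let $\cg\subset\cw_\xi$ be a subsheaf of rank $r$ with $0<r<N$, and write
$q^*(\det\cg)\otimes L^r\cong\co_S(k)$. It suffices to prove that $k<0$, for
then $k/r\leq-1/r<-1/N$. Let $U\subset\cm_\xi$ be a dense open set on which
$\cg$ is a subbundle. The map $\det\cg\to\bigwedge^r\cw_\xi$ and
$\bigwedge^r\beta$ give
$$\textstyle\gamma\colon\co_S(k)\to\bigwedge^r\cw_S\to
\bigwedge^rH^0(\xi)\otimes\co_S .$$
Take $E\in U$ and a general section $s$ of $E$, so that $(E,s)\notin D$ and
$s\notin\cg_E$. At $e(E,s)$ the kernel of $\beta$ is $\CC s$, hence
$\gamma\neq0$. By \eqref{eq:van}, $k\leq 0$.

Suppose $k=0$. Then $\gamma$ is a non-zero constant, so $\beta$ maps the
fibres of $q^*\cg\otimes L$ over $q^{-1}(U)$ onto one fixed $r$-dimensional
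subspace of $H^0(\xi)$. Choose $t\neq0$ in it. Then $t$ lifts to the general
extension $v\in V=H^1(\xi^{-1})$, which means that $tv=0$ in $H^1(\co_X)$.
Thus multiplication by $t$ is the zero map $H^1(\xi^{-1})\to H^1(\co_X)$. But
this map is surjective, because $t\colon\xi^{-1}\to\co_X$ has torsion
cokernel. This contradicts $H^1(\co_X)\neq0$.
\end{proof}

\section{Prym varieties}\label{sec:prym}

Let $\pi\colon Y\to X$ be a covering of degree $m\geq2$ by a smooth connected
projective curve, and let $P$ be the image of the endomorphism
$\mu=m-\pi^*\circ\Nm_\pi$ of $J(Y)$. The identity component of $\ker\mu$ is
$\pi^*J(X)$, and $\widehat P=J(Y)/\pi^*J(X)$ is the dual of $P$ (see
\cite[Chapter 12]{LB}). An Abel--Jacobi map gives
$\widehat\rho\colon Y\to\widehat P$ and, through $\mu$, a map
$\rho\colon Y\to P$. The map $\rho$ factors through the Abel--Prym map
$\widetilde\rho$ of \cite{BGP}, which in turn factors through $\widehat\rho$.
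For a line bundle $L_0$ on $Y$ with $\deg L_0>2g_Y-2$, put
$\cw_P=p_{2*}(p_1^*L_0\otimes\cp)$, where $\cp$ is the restriction to
$Y\times P$ of the normalized Poincar\'e bundle. The following contains
\cite[Theorem 1.2 and Proposition 2.8]{BGP}. We keep the Riemann--Hurwitz and
Fourier--Mukai arguments of that paper, but need no Prym--Tyurin variety.

\begin{propn}
If $g\geq3$ and $m\geq3$, then $\rho$ is birational onto its image, and hence
so are $\widetilde\rho$ and $\widehat\rho$. Whenever $\widehat\rho$ is
birational onto its image, $\cw_P$ is simple.
\end{propn}

\begin{proof}
Suppose that $\rho$ factors through a covering $\tau\colon Y\to Z$ of smooth
curves with $\deg\tau\geq2$. Then $\mu$ factors through $\Nm_\tau$, so
$g_Z\geq\dim P=g_Y-g$. Riemann--Hurwitz for $\tau$ gives
$g_Y-1\geq2(g_Y-g-1)$, and therefore
$$2g\geq g_Y-1\geq m(g-1)\geq 3(g-1)\geq 2g .$$
So equality holds everywhere: $g=m=3$, $g_Y=7$, $g_Z=4$, and $\tau$ is an
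\'etale double covering. Its Prym variety has dimension $3$ and lies in
$\ker\mu$, so it equals $\pi^*J(X)$. The theta divisor $\Theta_Y$ restricts
to twice a principal polarization on the Prym variety of an \'etale double
covering, and it pulls back to $3\Theta_X$ on $J(X)$
\cite[Chapter 12]{LB}. Then $8$ divides $(3\Theta_X)^3=162$, which is false.

For the second assertion, note that $\cp$ is the pull-back under
$\widehat\rho\times\id$ of the Poincar\'e bundle of $\widehat P\times P$. So
$\cw_P$ is the Fourier--Mukai transform of $\widehat\rho_*L_0$. This
transform is an equivalence of derived categories \cite[Theorem 2.2]{Mu},
whence $\End(\cw_P)\cong\End(\widehat\rho_*L_0)$. If $\widehat\rho$ is
birational, $\widehat\rho_*L_0$ is torsion-free of rank one on the curve
$\widehat\rho(Y)$. Its endomorphisms then form a finite-dimensional
subalgebra of $\CC(Y)$, which must be $\CC$.
\end{proof}

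\begin{rem}
Theorem 2.9 of the arXiv version of \cite{BGP} asserts that $\cw_P$ is simple
for all $g\geq2$ and $\deg L_0>2g_Y+4$. Some further hypothesis is needed. If
$g=2$ and $\pi$ is \'etale of degree $2$, then $P$ is an elliptic curve, and
$\cw_P$ has rank $\deg L_0-2$ and degree $-\Theta_Y\cdot P=-2$. A simple
bundle on an elliptic curve has coprime rank and degree \cite{At}, so $\cw_P$
is not simple when $\deg L_0$ is even. As \S\ref{sec:mod} shows, the
statements of \cite{BGP} about $\cw_\xi$ are unaffected.
\end{rem}

\end{document}
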